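\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\tb}{\tilde\beta}
\newcommand{\tg}{\tilde g}
\newcommand{\tG}{\tilde G}
\newcommand{\tC}{\tilde C}
\newcommand{\tU}{\tilde U}
\newcommand{\tH}{\tilde H}
\newcommand{\tQ}{\tilde Q}
\newcommand{\tV}{\tilde V}

\title{\bf Renewable Quadratic Inference for Streaming Clustered Data With Arbitrary Data Batches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The renewable quadratic inference function (RenewQIF) estimator of Luo, Zhou and Song updates a marginal regression fit from the current data batch and four summary statistics. We determine when it is asymptotically equivalent to the offline estimator. After a sufficiently large first batch, equivalence holds simultaneously for all ways of cutting the stream into batches, including those chosen after seeing the data, and serial dependence is allowed. With a first batch of fixed size, the consistency theorem stated by those authors is false: in a correctly specified marginal logistic model, the failure probability lies between $e^{-Cn_1}$ and $e^{-cn_1}$, where $n_1$ is the first batch size, whatever the later sizes are. We replace that theorem by a necessary and sufficient condition. For canonical links, a bounded RenewQIF sequence is consistent and efficient exactly when its own goodness-of-fit statistic grows sublinearly. Finally, a change of expansion point restores the unconditional theorem for linear, binary and log-linear models, with no large first batch, compact parameter space or tuning parameter.
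\end{abstract}

\section{Introduction}

A disease registry that enrolls whole families rarely controls how its records arrive. One clinic reports daily, another once a year, and a third whenever it notices something unusual. The resulting batches of clustered data are unequal, they may remain small forever, and their boundaries may depend on the outcomes they contain. An analyst who discards each batch after processing it needs to know whether these accidents of delivery affect the final inference.

Online updating of estimating equations was developed by Schifano et al.\ (2016) and Luo and Song (2020), among others. Luo, Zhou and Song (2021), hereafter LZS, extended it to the quadratic inference function (QIF) of Qu, Lindsay and Li (2000), an instance of the generalized method of moments (GMM; Hansen, 1982). Their main theorems state that the RenewQIF estimator is consistent and has the offline limit law in three scenarios: (S1) the batch sizes are bounded and the number of batches diverges; (S2) the first batch size $n_1$ diverges and the number of batches is finite; and (S3) both $n_1$ and the number of batches diverge.

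Later work on nonlinear online GMM relies on a good start or on a global stability assumption. Leung et al.\ (2025) treat an explicitly updated relative of RenewQIF for time series. They prove efficiency for finitely many batches as $n_1\to\infty$, and consistency for fixed batch sizes under global stability conditions. Nguyen (2026) proves efficiency of a projected version of the stochastic GMM algorithm of Chen et al.\ (2023), under a monotonicity condition that is guaranteed in general only near the true parameter.

This paper makes four contributions. (i) We strengthen the results for (S2) and (S3) to a theorem that holds simultaneously for all batchings of a stationary ergodic stream, without a Lipschitz condition. For independent clusters and smooth scores the uniform remainder is $O_p(N^{-1}\log N)$, and this order is attained. (ii) We disprove the results for (S1), namely Theorems 2.3 and 2.4 of LZS, and show that no choice of later batch sizes compensates for a fixed first batch. (iii) We give an observable condition that is necessary and sufficient for consistency and that implies efficiency. (iv) We give a modified recursion that is equivalent to offline QIF on the whole of $\R^p$, uniformly over batchings, as soon as a preliminary fit to the first batch exists.

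Several ingredients are classical. The descent argument for (iii) is in the spirit of Ljung (1977) and Bertsekas (1996). The spurious root in (ii) solves the first-order condition of iterated GMM, whose fixed points were studied by Hansen and Lee (2021). The modification in (iv) is a one-step correction (Le Cam, 1956). Its analysis starts from the telescoping identity of Hazan, Agarwal and Kale (2007); related Newton recursions for logistic regression, with truncated weights, are studied by Bercu, Godichon and Portier (2020) and de Vilmarest and Wintenberger (2021). Our expansion points need not be adapted to any filtration, so we use pathwise estimates in place of the usual martingale analysis.

Section~\ref{sec:method} recalls the method and states (i) and (ii). Section~\ref{sec:monitor} presents (iii) and (iv), and Section~\ref{sec:end} discusses what remains open. All proofs are in the appendix. References to the conditions and theorems of LZS are to their arXiv version of June 2021.

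\section{RenewQIF methodology}\label{sec:method}

\subsection{Offline QIF}

Cluster $i$ has responses $y_i\in\R^m$ and covariates $X_i=(x_{i1},\dots,x_{im})^\top\in\R^{m\times p}$. The marginal model is $\E(y_i\mid X_i)=\mu_i(\beta_0)$, where $\mu_{ik}(\beta)=h(x_{ik}^\top\beta)$. Let $v$ be a variance function, $A_i=\operatorname{diag}\{v(\mu_{ik})\}$ and $D_i=\partial\mu_i/\partial\beta^\top$. Given basis matrices $M_1=I,M_2,\dots,M_S$, the extended score $g_i(\beta)\in\R^{pS}$ of cluster $i$ has blocks
\[
D_i^\top A_i^{-1/2}M_sA_i^{-1/2}(y_i-\mu_i),\qquad s=1,\dots,S.
\]
The link is canonical if $h'=v\circ h$, and the first block is then $X_i^\top(y_i-\mu_i)$. Put $G_i=-\partial g_i/\partial\beta^\top$ and $C_i=g_ig_i^\top$. The QIF of the first $N$ clusters is $(\sum g_i)^\top(\sum C_i)^{-1}\sum g_i$. As in LZS, the offline estimator $\hat\beta_N^\star$ is computed as a consistent root of $(\sum G_i)^\top(\sum C_i)^{-1}\sum g_i=0$. We write
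\[
\mathbb G=\E G_1(\beta_0),\quad \mathbb C=\E C_1(\beta_0),\quad
\mathbb J=\mathbb G^\top\mathbb C^{-1}\mathbb G,\quad
\Gamma=\mathbb J^{-1}\mathbb G^\top\mathbb C^{-1},\quad Z_N=\sum_{i\le N}g_i(\beta_0).
\]

\subsection{Online QIF}

A \emph{batching} is any sequence of integers $0=N_0<N_1<\cdots$. Batch $b$ is $\mD_b=\{N_{b-1}+1,\dots,N_b\}$ and has size $n_b$. A \emph{path} is a batching together with expansion points $\theta_1,\theta_2,\dots\in\R^p$. Its summary statistics start from zero and obey
\begin{equation}\label{eq:rec}
\begin{gathered}
\tG_b=\tG_{b-1}+\sum_{i\in\mD_b}G_i(\theta_b),\qquad
\tC_b=\tC_{b-1}+\sum_{i\in\mD_b}C_i(\theta_b),\\
\tg_b=\tg_{b-1}+\tG_{b-1}(\theta_{b-1}-\theta_b)+\sum_{i\in\mD_b}g_i(\theta_b).
\end{gathered}
\end{equation}
Whenever the inverses exist, define
\begin{equation}\label{eq:plus}
\tV_b=(\tG_b^\top\tC_b^{-1}\tG_b)^{-1},\qquad
\tQ_b=\tg_b^\top\tC_b^{-1}\tg_b,\qquad
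\theta_b^+=\theta_b+\tV_b\tG_b^\top\tC_b^{-1}\tg_b .
\end{equation}
A \emph{RenewQIF path} is one in which, for each $b\ge2$, the point $\theta_b=\tb_b$ solves the incremental estimating equation of LZS,
\begin{equation}\label{eq:renew}
\tG_b^\top\tC_b^{-1}\tg_b=0 .
\end{equation}
For such a path $\theta_b^+=\tb_b$. Equation \eqref{eq:renew} may have several roots. The \emph{nearest-root rule} starts from a pilot estimate $\tb_0$ and takes, for each $b\ge1$, a root nearest to $\tb_{b-1}$. The pilot suggested by LZS is the working-independence fit to $\mD_1$.

\subsection{Large Sample Properties}

We use the following regularity conditions.
\begin{itemize}
\item[(A1)] The clusters form a stationary ergodic sequence. The score is continuously differentiable in $\beta$, and $\E\sup_{\beta\in\Theta}(\|g_1(\beta)\|^2+\|G_1(\beta)\|)<\infty$ for every compact $\Theta$.
\item[(A2)] $\E g_1(\beta_0)=0$, $\mathbb G$ has full column rank, and $\mathbb C$ is positive-definite.
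\item[(A3)] $\E\max_{k\le N}\|Z_k\|^2=O(N)$.
\item[(A4)] The clusters are independent and $\E(\|g_1(\beta_0)\|^4+\|G_1(\beta_0)\|^2)<\infty$. Near $\beta_0$, the functions $G_i$ and $C_i$ are Lipschitz with an integrable constant $L_i$.
\end{itemize}

\begin{remark}
By Doob's inequality, (A3) is automatic for independent clusters and for martingale difference scores. Condition (A4) is used only for the sharp remainder. Theorem~\ref{thm:uniform} needs the smoothness and integrability in (A1) only near $\beta_0$, and it applies to any moment function.
\end{remark}

Consider a family of paths, which may depend on the entire stream. Let $\sup_{(N)}$ denote the supremum over its members and over all $b$ with $N_b=N$; an empty supremum is zero. We call the family \emph{offline-equivalent} if, as $N\to\infty$,
\begin{gather}
\sup\nolimits_{(N)}\big(\|\theta_b^+-\beta_0\|+\|N\tV_b-\mathbb J^{-1}\|\big)\to0\quad\text{almost surely},\label{eq:oe1}\\
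\sup\nolimits_{(N)}\big\|\theta_b^+-\beta_0-N^{-1}\Gamma Z_N\big\|=
\begin{cases}o_p(N^{-1/2}),\\ O_p(N^{-1}\log N)&\text{if (A4) also holds.}\end{cases}\label{eq:oe2}
\end{gather}

\begin{theorem}\label{thm:uniform}
Under (A1)--(A3), there are a constant $r>0$ and an almost surely finite random variable $\nu$ with the following properties. For every batching with $n_1\ge\nu$ and every pilot with $\|\tb_0-\beta_0\|\le r$, the nearest-root rule defines a RenewQIF path that stays within distance $r$ of $\beta_0$. The family of all these paths is offline-equivalent. If the clusters are independent and $g_i,G_i$ are uniformly bounded near $\beta_0$, then $P(\nu>n)\le Ce^{-cn}$ for some $c,C>0$.
\end{theorem}

The proof is given in Appendix~\ref{app:local}, where we also show that the logarithm in \eqref{eq:oe2} cannot be removed. The offline estimator is the case $n_1=N$, so the bounds in \eqref{eq:oe2} also hold for $\sup_{(N)}\|\tb_b-\hat\beta_N^\star\|$.

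Suppose that $n_1\to\infty$ and that the pilot is consistent. If $N^{-1/2}Z_N\to\mathcal N(0,\Lambda)$ in distribution, then the RenewQIF estimator based on $N$ clusters satisfies
\[
\sqrt N(\tb_b-\beta_0)\overset{d}{\to}\mathcal N(0,\Gamma\Lambda\Gamma^\top),
\]
even if the batch boundaries are chosen by an adversary who has seen the data. For independent clusters the covariance is $\mathbb J^{-1}$, which gives the conclusions of LZS in (S2) and (S3).

We now turn to a fixed first batch. Conditions (C1)--(C5) of LZS require a compact parameter space $\Theta$ with $\beta_0$ in its interior, a unique zero of the mean score, a Lipschitz gradient, finite second moments, and nondegenerate sensitivity and variability matrices throughout $\Theta$. For (S1) they add two conditions on the realized sample: (C6), that the Godambe matrix of the first batch is positive-definite throughout $\Theta$, and (C7), that $\tG_b^\top\tC_b^{-1}\tG_{b-1}$ is positive-definite for $b\ge2$. Condition (C8) is that the batch sizes are bounded.

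\begin{theorem}\label{thm:false}
There is a correctly specified marginal logistic model with independent clusters, bounded covariates, $p=1$, $m=S=2$ and $\beta_0=0$, with compound symmetry as both true and working correlation, that satisfies (A1)--(A4) and, on an interval $\Theta$, (C1)--(C5), and has the following property. Let the pilot be the working-independence fit to $\mD_1$ or a minimizer over $\Theta$ of the QIF of $\mD_1$. For every sufficiently large $n_1$ there is an event of probability at least $12^{-n_1}$ on which, for every choice of $n_2,n_3,\dots$:
\begin{itemize}
\item[(a)] the nearest-root rule defines a path in $\Theta$ with $\tb_b>1$ for all $b$, and the same holds if $\tb_1$ is taken to be the pilot itself;
\item[(b)] conditions (C6) and (C7) hold;
\item[(c)] $\tb_b$ is the only root of \eqref{eq:renew} in $\Theta$ whenever $b\ge2$ and $n_b\le\epsilon_0N_{b-1}$, where $\epsilon_0>0$ depends only on the model.
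\end{itemize}
\end{theorem}

The proof is given in Appendix~\ref{app:false}. Fixing $n_1$ and taking $n_b=1$ for $b\ge2$ contradicts Theorems 2.3 and 2.4 of LZS. By (c), no other selection of the later roots avoids this. Their consistency proof concludes from an inequality of the form $\|\tb_b-\beta_0\|\le c\|\tb_{b-1}-\beta_0\|^2$, which forces convergence only once the error is below $1/c$.

In this model the working-independence score is bounded and monotone. Hoeffding's inequality at $\pm r$ therefore shows that its root lies outside $[-r,r]$ with exponentially small probability. With this pilot, Theorems~\ref{thm:uniform} and~\ref{thm:false} give
\[
12^{-n_1}\le P(\text{RenewQIF fails to converge to }\beta_0)\le Ce^{-cn_1}
\]
for all large $n_1$ and \emph{every} sequence of later batch sizes. Thus $n_1\to\infty$ is exactly the condition on batch sizes that a general theorem requires.

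\section{Monitoring and Computing}\label{sec:monitor}

\subsection{Monitoring of Consistency}

The failure in Theorem~\ref{thm:false} can be recognized from summary statistics. Suppose that $h'$ is continuous and positive, and introduce the auxiliary score
\begin{equation}\label{eq:U}
U_i(\beta)=\sum_{k=1}^m x_{ik}\{y_{ik}-w_{ik}\sigma(x_{ik}^\top\beta)\},\qquad H_i=-\partial U_i/\partial\beta^\top .
\end{equation}
The default choice is $w_{ik}=1$ and $\sigma=h$. For nonnegative responses with $h=\exp$, we also allow $w_{ik}=1+y_{ik}$ and $\sigma(t)=e^t/(1+e^t)$. The term in braces is then $(y_{ik}-\mu_{ik})/(1+\mu_{ik})$, so both choices are unbiased. Along any path, define $\tU_b$ and $\tH_b$ by \eqref{eq:rec} with $(U,H)$ in place of $(g,G)$. We need one more condition.
\begin{itemize}
\item[(A5)] $\E(\|y_1\|^2+\|X_1\|^2)<\infty$, and (A1)--(A3) also hold with $U$ in place of $g$.
\end{itemize}
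For a canonical link the default $U$ is the first block of $g$, and the second part of (A5) is automatic. Let $T_b=\|\tU_b\|^2/N_b$. For a canonical link we may instead take $T_b=\tQ_b$, the online goodness-of-fit statistic, which needs no additional storage.

\begin{theorem}\label{thm:iff}
Assume (A1)--(A3) and (A5), and let $\Theta$ be compact. There is a constant $\kappa>0$ such that, almost surely, the following are equivalent for every batching and every RenewQIF path in $\Theta$:
\[
\text{(a) }\ \tb_b\to\beta_0;\qquad
\text{(b) }\ T_b/N_b\to0;\qquad
\text{(c) }\ \limsup_{b\to\infty}T_b/N_b<\kappa .
\]
A measurably chosen path is offline-equivalent on the event $\mathcal A$ that it lies in $\Theta$ and these statements hold. If the clusters are independent, the batching is nonrandom and $P(\mathcal A)>0$, then conditionally on $\mathcal A$,
\[
\sqrt{N_b}(\tb_b-\beta_0)\overset{d}{\to}\mathcal N(0,\mathbb J^{-1}),\qquad
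\tQ_b\overset{d}{\to}\chi^2_{p(S-1)} .
\]
\end{theorem}

None of (C6)--(C8) is assumed, and the roots may be selected in any way. For a canonical link, a bounded path therefore has only two possible behaviors. Either it is equivalent to offline QIF, or $\tQ_b$ is of order $N_b$ infinitely often. In particular, if $\tQ_b\le\sqrt{N_b}$ for all large $b$, then the path is consistent; this check does not require knowing $\kappa$. In two cases the second behavior is impossible.

\begin{corollary}\label{cor}
Under (A1)--(A3) and (A5), almost surely every bounded RenewQIF path converges to $\beta_0$ if either (i) the link is canonical and $S=1$, or (ii) $h(t)=t$, $v\equiv1$, and $y_1$ has an everywhere positive density given $X_1$.
\end{corollary}

Both results are proved in Appendix~\ref{app:iff}.

\subsection{Computing With an Anchor}

RenewQIF fails because its estimate is also the point at which new data are summarized. The \emph{anchored} recursion separates these two roles. On receiving $\mD_b$, it takes three steps.
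\begin{enumerate}
\item Find the anchor $\theta_b$ from
\begin{equation}\label{eq:anchor}
\tH_{b-1}(\theta_b-\theta_{b-1})=\sum_{i\in\mD_b}U_i(\theta_b),\qquad \tH_0=0.
\end{equation}
\item Update $\tg_b,\tG_b,\tC_b$ and $\tH_b$ at $\theta_b$, and discard $\mD_b$.
\item Report $\theta_b^+$ and $\tV_b$ from \eqref{eq:plus}.
\end{enumerate}
Step 1 is the renewable equation of Luo and Song (2020) for the score $U$, and it keeps $\tU_b=0$. We call a batching \emph{admissible} if \eqref{eq:anchor} has exactly one solution at $b=1$. In that case $\tH_1$ is positive-definite, so every later anchor is the unique maximizer of a strongly concave function. Almost surely all sufficiently large first batches are admissible, and one may close the first batch as soon as it becomes so. In the canonical linear and logistic models $\tH_b$ is the first block of $\tG_b$, so the storage is exactly that of RenewQIF.

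\begin{theorem}\label{thm:anchor}
Assume (A1)--(A3) and (A5), with parameter space $\R^p$ and any variance function and basis matrices. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $h(t)=t$;
\item[(ii)] the responses lie in $[0,1]$, and $h$ is a distribution function with $\sup_t t^2h'(t)<\infty$, as for the logit, probit and complementary log-log links;
\item[(iii)] the responses are nonnegative, $h=\exp$, and the second choice in \eqref{eq:U} is used.
\end{itemize}
Then the family of anchored paths over all admissible batchings is offline-equivalent.
\end{theorem}

The proof is given in Appendix~\ref{app:anchor}. For independent clusters, $\theta_b^+$ is thus strongly consistent and has the efficient normal limit in (S1), (S2) and (S3) alike.

\section{Concluding Remarks}\label{sec:end}

Once RenewQIF has started well, the batching of the stream has no first-order effect. A poor start, however, can persist forever, even in a correctly specified logistic model. The stored statistics reveal this failure, and anchoring prevents it.

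Some questions remain. Theorem~\ref{thm:iff} concerns paths in a compact set, as does the theory of LZS. We do not know whether unmodified paths for the Poisson model are bounded, even when $S=1$. Under general serial dependence, inference also requires an estimate of the long-run covariance $\Lambda$. Finally, we have treated homogeneous streams and have not analyzed the deletion of abnormal batches.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\setcounter{subsection}{0}
\renewcommand{\theequation}{a.\arabic{equation}}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

We use two standard results. The uniform ergodic theorem (Ranga Rao, 1962) states that sample means of a stationary ergodic sequence of continuous random functions on a compact set, with integrable supremum, converge uniformly almost surely. Hardy's inequality (Hardy, Littlewood and P\'olya, 1952, Theorem 326) states that $\|\bar a\|_s\le\frac{s}{s-1}\|a\|_s$ for $s>1$, where $a_k\ge0$, $\bar a_k=k^{-1}\sum_{i\le k}a_i$, and $\|\cdot\|_s$ is the $\ell^s$ norm on $\{1,\dots,N\}$.

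The letter $W$ denotes an almost surely finite random variable. It may change from line to line, but it depends neither on $N$ nor on the member of the family under study. Statements in probability about suprema are understood through measurable upper bounds.

\begin{lemma}\label{lem:abel}
Let $\xi_i\ge0$ be stationary and ergodic with $\E\xi_1<c$. Then $\sum_{i\le N}\xi_ia_i\le c\sum_{i\le N}a_i+Wa_1$ for every $N$ and every nonincreasing sequence $a_i\ge0$.
\end{lemma}

\begin{proof}
The sums $P_k=\sum_{i\le k}(\xi_i-c)$ tend to $-\infty$, so $W=\sup_{k\ge0}P_k$ is finite. Summation by parts gives $\sum_{i\le N}(\xi_i-c)a_i=\sum_{k<N}P_k(a_k-a_{k+1})+P_Na_N\le Wa_1$.
\end{proof}

\subsection{Large Sample Properties for All Batchings}\label{app:local}

For any path, write $\theta(i)=\theta_j$ when $i\in\mD_j$. With $N=N_b$, the recursion \eqref{eq:rec} gives
\begin{equation}\label{eq:R}
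\begin{gathered}
\tg_b=Z_N+R_b-\tG_b(\theta_b-\beta_0),\\
R_b=\sum_{i\le N}\big\{g_i(\theta(i))-g_i(\beta_0)+G_i(\theta(i))(\theta(i)-\beta_0)\big\}.
\end{gathered}
\end{equation}
Hence, with $\Gamma_b=N\tV_b\tG_b^\top\tC_b^{-1}$,
\begin{equation}\label{eq:key}
\theta_b^+-\beta_0=N^{-1}\Gamma_b(Z_N+R_b).
\end{equation}
Let $B_\rho$ be the closed ball of radius $\rho$ about $\beta_0$, and set
\begin{align*}
\omega_i(\rho)&=\sup_{\beta,\beta'\in B_\rho}\big\{\|G_i(\beta)-G_i(\beta')\|+\|C_i(\beta)-C_i(\beta')\|\big\},\\
\Delta_b&=\Big\|\tG_b-\sum_{i\le N}G_i(\beta_0)\Big\|+\Big\|\tC_b-\sum_{i\le N}C_i(\beta_0)\Big\|.
\end{align*}
Dominated convergence gives $\E\omega_1(\rho)\to0$ as $\rho\to0$. If the $\theta(i)$ are bounded and lie in $B_\rho$ for all $i\ge n$, then the mean value inequality gives
\begin{equation}\label{eq:omega}
\Delta_b\le W+\sum_{i\le N}\omega_i(\rho),\qquad
\|R_b\|\le W+\sum_{i\le N}\omega_i(\rho)\|\theta(i)-\beta_0\|.
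\end{equation}
Here $W$ accounts for the terms $i<n$, and $W=0$ if $n=1$.

Put $A=\|\Gamma\|+1$. Choose $0<\epsilon\le1/(4A)$ so that $\Gamma_b$ exists and $\|\Gamma_b\|\le A$ whenever $\tG_b/N$ and $\tC_b/N$ are within $2\epsilon$ of $\mathbb G$ and $\mathbb C$. Then choose $r>0$ with $\E\omega_1(3r)<\epsilon$.

The \emph{envelope} of a family is $d_k=\sup\|\theta_b-\beta_0\|$, where the supremum is over all its paths and all $b$ with $N_b\ge k$. The envelope is nonincreasing, and $\|\theta(i)-\beta_0\|\le d_i$ on every path.

\begin{lemma}\label{lem:env}
Suppose that, for some finite random $n$, every path in a family lies in $B_n$ and has the following properties when $N_b\ge n$: $\theta_b\in B_{3r}$, and \eqref{eq:renew} holds if $\tC_b$ is invertible. Then
\begin{equation}\label{eq:env}
d_1<\infty,\qquad d_k\to0\ \text{a.s.},\qquad \sum_{k\le N}d_k=O_p(\sqrt N),\qquad \sum_{k\le N}d_k^2=O_p(\log N).
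\end{equation}
The exceptional null set does not depend on the family.
\end{lemma}

\begin{proof}
By \eqref{eq:omega} and the ergodic theorem, $\|\Gamma_b\|\le A$ once $N=N_b$ exceeds a threshold common to the family. Lemma~\ref{lem:abel} gives $\|R_b\|\le W+\epsilon N\bar d_N$. Since $\theta_b^+=\theta_b$, equation \eqref{eq:key} yields
\[
\|\theta_b-\beta_0\|\le A\|Z_N\|/N+W/N+\bar d_N/4 .
\]
After enlarging $W$, this holds for every $b$. Let $u_k=\sup_{N\ge k}\|Z_N\|/N$. As $\bar d_N$ is nonincreasing, taking suprema gives
\begin{equation}\label{eq:hardy}
d_k\le Au_k+W/k+\bar d_k/4 .
\end{equation}
Now $u_k\to0$, and $d_k$ and $\bar d_k$ have the same finite limit. That limit must be zero.

By (A3), $\E u_k^2\le\sum_{l\ge0}(2^lk)^{-2}\,\E\max_{N\le2^{l+1}k}\|Z_N\|^2=O(1/k)$. Therefore $\|u\|_2^2=O_p(\log N)$ and $\|u\|_{3/2}=O_p(N^{1/6})$. For $s\in\{3/2,2\}$ the Hardy constant is at most $3$, so \eqref{eq:hardy} gives $\|d\|_s\le4A\|u\|_s+W$. The case $s=2$ is the last claim. The case $s=3/2$ gives $\sum_{k\le N}d_k\le N^{1/3}\|d\|_{3/2}=O_p(\sqrt N)$.
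\end{proof}

\begin{lemma}\label{lem:exp}
Any family of paths whose envelope satisfies \eqref{eq:env} is offline-equivalent. Moreover, $\sup_{(N)}\|R_b\|=o_p(\sqrt N)$.
\end{lemma}

\begin{proof}
All bounds in this proof are uniform over the family. Since $d_k\to0$, \eqref{eq:omega} applies for every $\rho>0$, with $W=W_\rho$. Thus $\Delta_b/N\to0$, $\Gamma_b\to\Gamma$ and $N\tV_b\to\mathbb J^{-1}$ almost surely. By Lemma~\ref{lem:abel},
\[
\|R_b\|\le W_\rho+\{\E\omega_1(\rho)+\rho\}\sum_{i\le N}d_i .
\]
Letting $N\to\infty$ and then $\rho\to0$ shows that $R_b=o(N)$ almost surely and $R_b=o_p(\sqrt N)$. By \eqref{eq:key},
\begin{equation}\label{eq:rem}
\theta_b^+-\beta_0-N^{-1}\Gamma Z_N=N^{-1}(\Gamma_b-\Gamma)Z_N+N^{-1}\Gamma_bR_b .
\end{equation}
This proves \eqref{eq:oe1} and the first bound in \eqref{eq:oe2}.

Under (A4), Lemma~\ref{lem:abel} gives $\Delta_b\le W+2\sum L_id_i=O_p(\sqrt N)$ and $\|R_b\|\le W+\sum L_id_i^2=O_p(\log N)$. The sample means of $G_i(\beta_0)$ and $C_i(\beta_0)$ have errors $O_p(N^{-1/2})$. Hence $\Gamma_b-\Gamma=O_p(N^{-1/2})$, and \eqref{eq:rem} gives the second bound.
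\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $\nu$ be the least integer such that, for all $N\ge\nu$, the sample means of $G_i(\beta_0)$ and $C_i(\beta_0)$ are within $\epsilon$ of their expectations, the sample mean of $\omega_i(3r)$ is at most $\epsilon$, and $A\|Z_N\|/N\le r/4$. It is finite by the ergodic theorem. In the bounded independent case, Hoeffding's inequality and a union bound over $N$ give the stated tail.

Let $n_1\ge\nu$ and $\theta_1,\dots,\theta_b\in B_{3r}$. Equations \eqref{eq:key} and \eqref{eq:omega} give $\|\theta_b^+-\beta_0\|\le r/4+3rA\epsilon\le r$. With the past fixed, $\theta_b\mapsto\theta_b^+$ is therefore a continuous map from $B_{3r}$ into $B_r$. Its fixed points are the roots of \eqref{eq:renew} in $B_{3r}$. By Brouwer's theorem they form a nonempty compact subset of $B_r$.

If $\tb_{b-1}\in B_r$, then these roots are within $2r$ of $\tb_{b-1}$, whereas points outside $B_{3r}$ are farther away. So a nearest root exists and lies in $B_r$. By induction the whole path lies in $B_r$, and Lemmas~\ref{lem:env} and~\ref{lem:exp} apply.
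\end{proof}

\begin{remark}
The logarithm in \eqref{eq:oe2} is necessary. Take independent Poisson responses with $g_i=y_i-e^\beta$ and $\beta_0=0$, and let $n_1=\nu$ and $n_b=1$ for $b\ge2$. The summands of $R_b$ are $1-e^\theta+\theta e^\theta$ at $\theta=\theta(i)$, and they are comparable to $\theta^2$ on $[-r,r]$. Since $\tg_b=0$, \eqref{eq:R} gives $|Z_i|/i\le C|\theta(i)|+Ci^{-1}\sum_{l\le i}|\theta(l)|$ for $i\ge\nu$. Hardy's inequality then yields $\sum_{i\le N}(Z_i/i)^2\le W+CR_b$. The left side has mean $\sum_{i\le N}1/i$. Its variance is $O(\log N)$, because $\operatorname{cov}(Z_i^2,Z_j^2)=O(i^2)$ for $i\le j$. Hence \eqref{eq:rem} exceeds $cN^{-1}\log N$ with probability tending to one.
\end{remark}

\subsection{Inconsistency With a Fixed First Batch}\label{app:false}

We prove Theorem~\ref{thm:false}. Let $y_i$ be a pair of fair Bernoulli variables with correlation $\alpha$ and covariance matrix $\Sigma$. Independently of $y_i$, let $X_i$ equal $(1,3)^\top$ (an \emph{ordinary} cluster) or $(\delta,0)^\top$ (a \emph{small} cluster), each with probability $1/2$. We use the logit link, $v(\mu)=\mu(1-\mu)$ and $M_2=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The model holds with $\beta_0=0$. The constants $\alpha$ and $\delta$ are chosen below.

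\medskip\noindent\emph{Step 1: a stable spurious root.}
Let $\bar g(\beta),\bar G(\beta),\bar C(\beta)$ be the expectations of $g_i,G_i,C_i$ for an ordinary cluster. Put $s=2\cosh\beta-1$ and $\tau=\tanh(\beta/2)$, so that $\tau s'=s-1$. The two fitted variances are $1/(s+3)$ and $1/\{s^2(s+3)\}$. It follows that $g_i=T(y_i-\mu)$, where
\[
T=\begin{pmatrix}1&3\\3/s&s\end{pmatrix},\qquad
\bar r:=\E(y_i-\mu)=-\frac{\tau}{2s}\binom{s}{s+2},\qquad
\mu'=\frac1{s^2(s+3)}\binom{s^2}{3}.
\]
The matrix $T$ is invertible for $s<3$. We have $\bar g=T\bar r$ and $\bar C=T\Omega T^\top$ with $\Omega=\Sigma+\bar r\bar r^\top$. Also $-T'\bar r=(0,(s-1)^2(s+3)/(2s^2))^\top$, so
\[
\bar G=T\mu'-T'\bar r=\frac{T\ell}{3-s},\qquad
\ell=\frac{3-s}{s^2(s+3)}\binom{s^2}{3}+\frac{(s-1)^2}{2s}\binom{3}{-1}.
\]
Define $\Psi(G,C,z)=G^\top C^{-1}z/(G^\top C^{-1}G)$ and $\Phi(\beta)=\Psi(\bar G(\beta),\bar C(\beta),\bar g(\beta))$. For $\beta>0$, the vector $\Omega^{-1}\bar r=\Sigma^{-1}\bar r/(1+\bar r^\top\Sigma^{-1}\bar r)$ is a negative multiple of $(s-\alpha(s+2),\,s+2-\alpha s)^\top$. Hence
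\[
\Phi=(3-s)\frac{\ell^\top\Omega^{-1}\bar r}{\ell^\top\Omega^{-1}\ell}=-(3-s)\,\chi(s,\alpha)\,\varphi(s,\alpha),
\]
where $\chi$ is smooth and positive near $(s,\alpha)=(3,1/3)$ and
\[
\varphi=\frac{(3-s)\{s^3+3s+6-\alpha(s^3+2s^2+3s)\}}{s^2(s+3)}+\frac{(s-1)^2\{s-1-\alpha(s+3)\}}{s}.
\]
At $(3,1/3)$ we have $\varphi=0$, $\partial_s\varphi=-4/9+8/9=4/9$ and $\partial_\alpha\varphi=-8$. By the implicit function theorem, $\varphi$ vanishes at $s(\alpha)=3+18(\alpha-1/3)+o(\alpha-1/3)$, which is less than $3$ for $\alpha$ slightly below $1/3$. Let $\beta^\dagger>0$ be the corresponding parameter value. Then $\Phi(\beta^\dagger)=0$, and $\Phi'(\beta^\dagger)=-(3-s)\chi\,s'\,\partial_s\varphi$ is negative and tends to zero as $\alpha\uparrow1/3$.

Fix $\alpha<1/3$ so that $-1<\Phi'(\beta^\dagger)<0$ and $1<\beta^\dagger<\operatorname{arcosh}2$. Write $g^\dagger=\bar g(\beta^\dagger)$. Since $\Psi$ is linear in $z$, $\Psi(G,C,G)=1$ and $\bar g'=-\bar G$, the chain rule gives
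\begin{equation}\label{eq:K}
K:=\frac{d}{d\beta}\Psi\big(\bar G(\beta),\bar C(\beta),g^\dagger\big)\Big|_{\beta=\beta^\dagger}=1+\Phi'(\beta^\dagger)\in(0,1).
\end{equation}

Let $\Theta=[-\bar\beta,\bar\beta]$ with $\beta^\dagger<\bar\beta<\operatorname{arcosh}2$. The clusters take finitely many values and the score is smooth. The first coordinate of every $G_i$ is positive, so the mean score has a unique zero and the sensitivity matrix has full rank. Also $\bar C$ is positive-definite on $\Theta$. Thus (C1)--(C5) and (A1)--(A4) hold for every $\delta>0$.

\medskip\noindent\emph{Step 2: the event.}
Let $\eta>0$ be small and $\delta=\eta^2$. Constants in $O(\cdot)$ depend only on $\alpha$ and $\Theta$, and $n_1$ is taken large after $\eta$ is fixed. Uniformly on $\Theta$, a small cluster has
\[
g_i=\delta(y_i-\tfrac12\mathbf 1)+O(\delta^2),\qquad G_i=O(\delta^2),\qquad C_i=O(\delta^2).
\]
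Put $n=\lfloor\delta n_1/(4\|g^\dagger\|+2)\rfloor$. We prescribe the first batch completely. It contains $n$ ordinary clusters, among which each response pattern $y$ occurs $nP(y)+O(1)$ times. Its remaining clusters are small, with responses chosen so that
\[
\sum\delta(y_i-\tfrac12\mathbf 1)=-ng^\dagger+O(\delta).
\]
This is possible because each coordinate of the left side can be set separately on a grid of mesh $\delta$ that covers $[-\delta n_1/4,\delta n_1/4]$.

We further require that, for every $l$ and $y$, the number of ordinary clusters with response $y$ among the next $l$ clusters be within $\delta(n+l)$ of $lP(y)/2$. By the strong law this has probability at least $1/2$ for large $n$. Each cluster value has probability at least $(1-\alpha)/8>1/12$. So the whole event has probability at least $12^{-n_1}$ for large $n_1$, and we work on it from now on.

Uniformly on $\Theta$,
\[
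n^{-1}\sum_{\mD_1}g_i(\beta)=\bar g(\beta)-g^\dagger+O(\delta),\qquad
n^{-1}\sum_{\mD_1}C_i(\beta)=\bar C(\beta)+O(\delta).
\]
The second relation and the positivity of the first coordinate of $G_i$ give (C6). The QIF of $\mD_1$ is comparable to $n^{-1}\|\sum_{\mD_1}g_i\|^2$, and the first coordinate of $\bar g$ has a derivative bounded away from zero. Hence both pilots lie within $O(\delta)$, and so within $\eta$, of $\beta^\dagger$.

\medskip\noindent\emph{Step 3: the path is trapped.}
Fix any later batch sizes. Put $e_j=\theta_j-\beta^\dagger$, $k_0=0$ and $k_j=n+(N_j-n_1)/2$. Define
\[
\zeta_j=k_j^{-1}(\tG_j,\ \tC_j,\ \tg_j+\tG_je_j),
\]
so that \eqref{eq:renew} reads $e_j=\Psi(\zeta_j)$. Suppose that $|e_j|\le\eta$ for $j<b$, and that \eqref{eq:renew} holds for $2\le j<b$. Consider any candidate with $|e_b|\le3\eta$.

For $j\le b$, the first $N_j$ clusters include $O(k_j/\delta)$ small ones, which contribute $(0,0,-ng^\dagger/k_j)+O(\delta)$ to $\zeta_j$. They also include $k_j\{P(y)+O(\delta)\}$ ordinary clusters with response $y$. The first two components of $\zeta_j$ are therefore within $O(\eta)$ of $\bar G(\beta^\dagger)$ and $\bar C(\beta^\dagger)$, and the third is bounded. The function $\Psi$ is smooth on this region.

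Since $\zeta_{j+1}-\zeta_j=O(n_{j+1}/k_{j+1})$, we get $k_j|e_{j+1}-e_j|=O(n_{j+1})$ for $2\le j\le b-2$. The terms $j=1$ and $j=b-1$ are trivially $O(k_b)$. Hence $\sum_{j<b}k_j|e_{j+1}-e_j|=O(k_b)$. Summation by parts now gives, for each pattern $y$,
\[
k_b^{-1}\sum_{\substack{i\le N_b\ \text{ordinary}\\ y_i=y}}(\theta(i)-\beta^\dagger)=P(y)\,\bar e+O(\delta),
\qquad \bar e=k_b^{-1}\sum_{j=1}^b(k_j-k_{j-1})e_j .
\]
An ordinary cluster contributes $g_i(\theta(i))+G_i(\theta(i))(\theta(i)-\beta^\dagger)=g_i(\beta^\dagger)+O(\eta^2)$ to the third component of $k_b\zeta_b$. Expanding $G_i$ and $C_i$ at $\beta^\dagger$ as well, we obtain
\[
\zeta_b=\big(\bar G+\bar G'\bar e,\ \ \bar C+\bar C'\bar e,\ \ t\,g^\dagger\big)+O(\eta^2),\qquad t=1-n/k_b\in[0,1],
\]
with $\bar G,\bar C$ and their derivatives evaluated at $\beta^\dagger$. By \eqref{eq:K} and $\Phi(\beta^\dagger)=0$, it follows that $\Psi(\zeta_b)=tK\bar e+O(\eta^2)$. For small $\eta$, therefore,
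\[
|\Psi(\zeta_b)|\le K\max(\eta,|e_b|)+O(\eta^2)<\max(\eta,|e_b|).
\]
The intermediate value theorem gives a root with $|e_b|\le\eta$, and there is no root with $\eta<|e_b|\le3\eta$. A nearest root thus has $|e_b|\le\eta$. Induction proves (a), once $\eta$ is small enough that $[\beta^\dagger-3\eta,\beta^\dagger+3\eta]\subset(1,\bar\beta)$.

Next, $k_{b-1}^{-1}\tG_b^\top\tC_b^{-1}\tG_{b-1}=\bar G^\top\bar C^{-1}\bar G+O(\eta)>0$, which is (C7). Finally, suppose that $n_b\le\epsilon_0N_{b-1}$, so that $n_b/k_{b-1}=O(\epsilon_0/\delta)$. As $\theta_b$ ranges over all of $\Theta$, both $\zeta_b-\zeta_{b-1}$ and $d\zeta_b/d\theta_b$ are $O(\epsilon_0/\delta)$. For small $\epsilon_0$, the map $e_b\mapsto\Psi(\zeta_b)$ has derivative less than one in absolute value, so it has at most one fixed point. This proves (c). \qed

\subsection{The Consistency Criterion}\label{app:iff}

The next lemma applies to any path, whether or not it solves an estimating equation.

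\begin{lemma}\label{lem:global}
Assume (A5). Let $\Theta$ be a closed ball centered at $\beta_0$, and let $\rho>0$. There is a constant $\kappa_0>0$ such that, almost surely, for every $n$ there is a finite $n'$ with the following property. Every path in $\Theta$ that satisfies $\|\tU_b\|\le\kappa_0N_b$ whenever $N_b\ge n$ has $\theta_b\in B_\rho$ whenever $N_b\ge n'$.
\end{lemma}

\begin{proof}
Let $\underline H_i=\sum_kw_{ik}\min_{\beta\in\Theta}\sigma'(x_{ik}^\top\beta)\,x_{ik}x_{ik}^\top$. It has the same null space as $H_i(\beta_0)$, so $\E\underline H_1\succeq2\lambda I$ for some $\lambda>0$. Define $F$ by $F(\beta_0)=0$ and $\nabla F=-\E U_1$. Its Hessian is at least $2\lambda I$ on $\Theta$, and so
\begin{equation}\label{eq:PL}
\lambda\|\beta-\beta_0\|^2\le F(\beta)\le\|\nabla F(\beta)\|^2/(4\lambda),\qquad\beta\in\Theta.
\end{equation}

Let $\delta\in(0,1)$ be small and $\kappa_0=\delta^2$. The constants $c$ and $C$ below are nonrandom and do not depend on $\delta$. Put $\xi_i=\sup_\Theta\|U_i\|+\sup_\Theta\|H_i\|$. By the ergodic theorems there is $n^*\ge n$ such that, for all $N\ge n^*$,
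\begin{gather*}
\sum_{i\le N}\underline H_i\succeq\lambda NI,\qquad \sum_{i\le N}\xi_i\le CN,\qquad \sum_{N<i\le(1+\delta)N}\xi_i\le C\delta N,\\
\sup_\Theta\Big\|\sum_{i\le N}U_i+N\nabla F\Big\|\le\delta^2N .
\end{gather*}
Let $N_a\ge n^*$, so that $\lambda I\preceq\tH_a/N_a\preceq CI$. For $j>a$ the recursion gives
\begin{equation}\label{eq:window}
\tH_a(\theta_j-\theta_a)=\tU_a-\tU_j+\sum_{N_a<i\le N_j}\big\{U_i(\theta(i))+H_i(\theta(i))(\theta(i)-\theta_j)\big\}.
\end{equation}
If $N_j<(1+\delta)N_a$, the right side has norm at most $C\delta N_a$. Hence
\begin{equation}\label{eq:slow}
\|\theta_j-\theta_a\|\le C\delta\qquad\text{when }N_a\le N_j<(1+\delta)N_a .
\end{equation}

Let $b$ be the first index with $N_b\ge(1+\delta)N_a$, and call it the successor of $a$. Put $t=N_b/N_a-1\ge\delta$ and $z=\theta_b-\theta_a$; note that $t$ may be arbitrarily large. In \eqref{eq:window} with $j=b$, the summand equals $U_i(\theta_b)$ for $i\in\mD_b$. For the other $i$ it differs from $U_i(\theta_b)$ by at most $2\xi_i(\|z\|+C\delta)$, by \eqref{eq:slow}. Therefore
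\[
(\tH_a/N_a)z=-t\nabla F(\theta_b)+e,\qquad
\|e\|\le C\delta(\|z\|+\delta)+2\delta^2(2+t)\le C\delta(\|z\|+t).
\]
For small $\delta$ this gives $\|z\|\le Ct$, and then $\|e\|\le C\delta t$. Convexity and \eqref{eq:PL} yield, for some $c\in(0,1]$,
\[
F(\theta_a)-F(\theta_b)\ge-\nabla F(\theta_b)^\top z\ge ctF(\theta_b)-C\delta t .
\]
For a large enough constant $C_0$, it follows that $(1+ct)\{F(\theta_b)-C_0\delta\}\le F(\theta_a)-C_0\delta$. Since $(1+t)^c\le1+ct$,
\begin{equation}\label{eq:descent}
N_b^c\{F(\theta_b)-C_0\delta\}_+\le N_a^c\{F(\theta_a)-C_0\delta\}_+ .
\end{equation}

Now take the first index $a$ with $N_a\ge n^*$. Every $i\in[n^*,N_a]$ belongs to $\mD_a$, so $\|\tU_a-\sum_{i\le N_a}U_i(\theta_a)\|\le C\sum_{i<n^*}\xi_i=W$. Thus $\|\nabla F(\theta_a)\|\le2\delta^2+W/N_a$. Convexity gives $F\le C\|\nabla F\|$ on $\Theta$. With $C_0$ large enough, the right side of \eqref{eq:descent} is therefore at most $W$ at this index, on every path.

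Iterate \eqref{eq:descent} along successors and use \eqref{eq:slow} between them. This gives $F(\theta_j)\le C\delta+WN_j^{-c}$ whenever $N_j\ge n^*$. Choosing $\delta$ with $C\delta<\lambda\rho^2$ and applying \eqref{eq:PL} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
We may enlarge $\Theta$ to a ball centered at $\beta_0$. If (a) holds, then \eqref{eq:omega} applies for every rational $\rho>0$, and $\Delta_b+\|R_b\|=o(N_b)$. By \eqref{eq:R}, $\tg_b/N_b\to0$, while $\tC_b/N_b\to\mathbb C$. The same argument gives $\tU_b/N_b\to0$. So (a) implies (b), which implies (c).

For a canonical link, $\|\tU_b\|^2\le\|\tg_b\|^2\le\tQ_b\operatorname{tr}\tC_b$ and $\limsup\operatorname{tr}\tC_b/N_b\le\E\sup_\Theta\|g_1\|^2$. Hence, for either choice of $T_b$ and small $\kappa$, (c) implies that $\|\tU_b\|\le\kappa_0N_b$ for all large $b$, with $\kappa_0$ taken from Lemma~\ref{lem:global} for $\rho=3r$. The path then eventually lies in $B_{3r}$, and Lemma~\ref{lem:env} gives (a). The null sets used do not depend on the path.

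Now apply Lemmas~\ref{lem:env} and~\ref{lem:exp} to the family that consists of the chosen path on $\mathcal A$ and is empty otherwise. This gives offline equivalence and, by \eqref{eq:R}, $\tg_b=(I-\mathbb G\Gamma)Z_{N_b}+o_p(\sqrt{N_b})$ on $\mathcal A$. For independent clusters, the mixing central limit theorem of R\'enyi (1958) states that $N^{-1/2}Z_N\to\mathcal N(0,\mathbb C)$ in distribution conditionally on any event of positive probability. Both limit laws follow, because $\mathbb C^{-1/2}(I-\mathbb G\Gamma)\mathbb C^{1/2}$ is an orthogonal projection of rank $p(S-1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
It suffices to verify (b) of Theorem~\ref{thm:iff} when $\Theta$ is a ball of integer radius. In case (i), $\tG_b$ is invertible for large $b$, so $\tQ_b=0$.

In case (ii), $R_b=0$, and \eqref{eq:renew} says that $\tg_b$ is the residual from a generalized least squares fit of $Z_{N_b}$ on $\tG_b$. Hence $\tQ_b\le Z_{N_b}^\top\tC_b^{-1}Z_{N_b}$. For a unit vector $a$, we have $a^\top g_1(\beta)=f(X_1)^\top(y_1-X_1\beta)$, where $f(X_1)\ne0$ with positive probability by (A2). The density assumption gives $\E\min_\Theta(a^\top g_1)^2>0$. The uniform ergodic theorem in $a$ then gives $\tC_b\succeq cN_bI$ for large $N_b$. Thus $\tQ_b/N_b\le\|Z_{N_b}/N_b\|^2/c\to0$.
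\end{proof}

\subsection{Large Sample Properties of the Anchored Estimator}\label{app:anchor}

\begin{lemma}\label{lem:bounded}
Under the conditions of Theorem~\ref{thm:anchor}, almost surely all anchored paths with admissible batchings lie in one bounded set.
\end{lemma}

\begin{proof}
Only finitely many initial segments of batchings end below a given $N$, and each admissible one determines its anchors uniquely. It is therefore enough to bound $\theta_b$ when $N_b$ exceeds a threshold that does not depend on the batching. In case (i) the anchor is the pooled least squares estimate from $N_b$ clusters, which converges almost surely. We turn to cases (ii) and (iii), where $0\le y_{ik}\le w_{ik}$ and $w_{ik}\ge1$.

Theorem~\ref{thm:uniform}, applied to $U$, shows that for all large $n_1$ the first equation has a root in a fixed ball. On that ball, $\sum_{i\le n_1}H_i\succeq\sum_{i\le n_1}\underline H_i\succeq I$ for large $n_1$. The design then has full rank, so this root is unique by strict concavity. Each of the finitely many other admissible first batches has $\tH_1\succ0$. Hence $\tH_b\succeq\tH_1\succeq\lambda_1I$ on all paths, for one random $\lambda_1>0$.

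Let $A_0=\sup_tt^2\sigma'(t)$, and write $t_+$ and $t_-$ for the positive and negative parts of $t$. Integration gives $t\{1-\sigma(t)\}\le A_0$ and $t\sigma(-t)\le A_0$ for $t>0$. Consequently
\[
\theta^\top U_i(\theta)\le-\pi_i(\theta)+A_0\sum_kw_{ik},\qquad
\theta^\top H_i(\theta)\theta\le A_0\sum_kw_{ik},
\]
where $\pi_i(\theta)=\sum_k\{(w_{ik}-y_{ik})(x_{ik}^\top\theta)_++y_{ik}(x_{ik}^\top\theta)_-\}\ge0$. By \eqref{eq:anchor},
\begin{multline*}
\theta_j^\top\tH_j\theta_j-\theta_{j-1}^\top\tH_{j-1}\theta_{j-1}+(\theta_j-\theta_{j-1})^\top\tH_{j-1}(\theta_j-\theta_{j-1})\\
=\sum_{i\in\mD_j}\big\{2\theta_j^\top U_i(\theta_j)+\theta_j^\top H_i(\theta_j)\theta_j\big\}.
\end{multline*}
Summing over $j\le b$ and applying the ergodic theorem to the weights, we get, with $N=N_b$,
\begin{equation}\label{eq:energy}
\theta_b^\top\tH_b\theta_b+\lambda_1\sum_{i<N}\|\theta(i+1)-\theta(i)\|^2+2\sum_{i\le N}\pi_i(\theta(i))\le WN .
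\end{equation}

It remains to bound $\tH_b/N$ from below. The conditional means of $y_{ik}$ and $w_{ik}-y_{ik}$ are positive and $\E H_1(\beta_0)\succ0$. So $\E\pi_1$ is positive on the unit sphere. Call a window of $l$ consecutive clusters \emph{good} if all its $w_{ik}$ and $\|x_{ik}\|$ are at most $L$ and $\sum\pi_i(\theta)\ge\|\theta\|$ for all $\theta$, where the sum is over the window. By homogeneity and the uniform ergodic theorem, we can fix $l$ and $L$ so that a window is good with probability $q>0$. For large $N$, at least $qN/2$ of the overlapping windows in $\{1,\dots,N\}$ are good.

Define the cost of a window as the sum of the terms $\pi_i(\theta(i))$ and $\|\theta(i+1)-\theta(i)\|^2$ within it. Each index lies in at most $l$ windows, so by \eqref{eq:energy} the costs total at most $WN$. Hence at least $qN/4$ good windows have cost at most $4W/q$.

Consider such a window, with first index $i_0$. Its points $\theta(i)$ differ from $\theta(i_0)$ by at most $W$, and each of its $\pi_i$ is $mL^2$-Lipschitz. Therefore $\|\theta(i_0)\|\le\sum\pi_i(\theta(i_0))\le W$, and all its points are bounded by $W$. The factors $\sigma'(x_{ik}^\top\theta(i))$ in the window are thus bounded below by a positive number that does not depend on the path. Moreover, goodness and the Cauchy--Schwarz inequality give $\sum_{i,k}x_{ik}x_{ik}^\top\succeq(mlL^2)^{-1}I$. So the window contributes at least $W^{-1}I$ to $\tH_b$.

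Summing over these windows gives $\tH_b\succeq qN(4lW)^{-1}I$. Now \eqref{eq:energy} yields $\|\theta_b\|\le W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anchor}]
Almost surely, Lemma~\ref{lem:global} holds for all balls of integer radius centered at $\beta_0$. By Lemma~\ref{lem:bounded}, one of these balls contains all anchored paths. Since $\tU_b=0$, the anchors converge to $\beta_0$ uniformly over the family. Lemma~\ref{lem:env}, applied to $U$, shows that their envelope satisfies \eqref{eq:env}. Lemma~\ref{lem:exp}, applied to $g$, completes the proof.
\end{proof}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Bercu, B., Godichon, A., and Portier, B. (2020). An efficient stochastic Newton algorithm for parameter estimation in logistic regressions. \emph{SIAM J. Control Optim.}, 58, 348--367.

Bertsekas, D. P. (1996). Incremental least squares methods and the extended Kalman filter. \emph{SIAM J. Optim.}, 6, 807--822.

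Chen, X., Lee, S., Liao, Y., Seo, M. H., Shin, Y., and Song, M. (2023). SGMM: Stochastic approximation to generalized method of moments. arXiv:2308.13564.

de Vilmarest, J., and Wintenberger, O. (2021). Stochastic online optimization using Kalman recursion. \emph{J. Mach. Learn. Res.}, 22. arXiv:2002.03636.

Hansen, B. E., and Lee, S. (2021). Inference for iterated GMM under misspecification. \emph{Econometrica}, 89, 1419--1447.

Hansen, L. P. (1982). Large sample properties of generalized method of moments estimators. \emph{Econometrica}, 50, 1029--1054.

Hardy, G. H., Littlewood, J. E., and P\'olya, G. (1952). \emph{Inequalities}, 2nd ed. Cambridge University Press.

Hazan, E., Agarwal, A., and Kale, S. (2007). Logarithmic regret algorithms for online convex optimization. \emph{Mach. Learn.}, 69, 169--192.

Le Cam, L. (1956). On the asymptotic theory of estimation and testing hypotheses. \emph{Proc. Third Berkeley Symp.}, 1, 129--156.

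Leung, M. F., Shen, Z., Chan, K. W., and Shao, X. (2025). Online generalized method of moments for time series. arXiv:2502.00751.

Ljung, L. (1977). Analysis of recursive stochastic algorithms. \emph{IEEE Trans. Automat. Control}, 22, 551--575.

Luo, L., and Song, P. X.-K. (2020). Renewable estimation and incremental inference in generalized linear models with streaming data sets. \emph{J. R. Stat. Soc. B}, 82, 69--97.

Luo, L., Zhou, L., and Song, P. X.-K. (2021). Real-time regression analysis of streaming clustered data with possible abnormal data batches. arXiv:2106.15794. Journal version: \emph{J. Amer. Statist. Assoc.}, 118 (2023), 2029--2044.

Nguyen, D. (2026). An efficient stochastic generalized method of moments estimator for nonlinear moment models. arXiv:2610.12873.

Qu, A., Lindsay, B. G., and Li, B. (2000). Improving generalised estimating equations using quadratic inference functions. \emph{Biometrika}, 87, 823--836.

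Ranga Rao, R. (1962). Relations between weak and uniform convergence of measures with applications. \emph{Ann. Math. Statist.}, 33, 659--680.

R\'enyi, A. (1958). On mixing sequences of sets. \emph{Acta Math. Acad. Sci. Hungar.}, 9, 215--228.

Schifano, E. D., Wu, J., Wang, C., Yan, J., and Chen, M.-H. (2016). Online updating of statistical inference in the big data setting. \emph{Technometrics}, 58, 393--403.

\endgroup
\end{document}
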